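\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Every convex polyhedron forces topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which convex polytopes force positive topological entropy on their convex smoothings, for geodesic flows on surfaces and for billiards. In both cases, all of them do. Every smooth convex surface close enough to a convex polyhedron in $\R^3$ has a geodesic flow whose entropy exceeds an explicit positive constant. The same holds for Gromov--Hausdorff approximations with curvature bounded below. In every dimension, a convex billiard table close enough to a polytope with $N$ vertices has entropy at least $\log(2N+1)/(4N+2)$. No genericity is required of the polytope or of the smoothing.
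\end{abstract}

\maketitle

\section{Introduction}

Say that a polytope \emph{forces entropy} if the natural flows on all its sufficiently fine smoothings have positive topological entropy. Answering a question of Ginzburg and Ostrover, Alves and Meiwes \cite{AM} showed that some polytopes in $\R^4$ force entropy for the Reeb flow. They also constructed non-smooth Riemannian metrics on surfaces with the analogous property. Their polytopes are taken close to a smooth hypersurface that is already chaotic. This leaves the problem of deciding whether a \emph{given} polytope forces entropy. For Reeb flows the answer depends on the polytope, since the cube in $\R^4$ has convex smoothings of zero entropy \cite{AM}.

In this article we solve the problem, within the class of convex smoothings, for geodesic flows on surfaces and for billiards in all dimensions.

\subsection{Preliminary notions}

\subsubsection*{Polyhedral surfaces}
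A \emph{polyhedral surface} $P$ is a closed connected surface glued from finitely many Euclidean triangles, with its length metric $d$. Its \emph{vertices} are the points $v$ whose total angle $\theta_v$ is not $2\pi$. They form a finite set $V$. We call $P$ \emph{convex} if $V\neq\emptyset$ and $\theta_v<2\pi$ for all $v\in V$. The boundary of a convex polytope in $\R^3$ is an example. For convex $P$ we put
\[
\kappa(P)=\min_{v\in V}\min\{\theta_v,\,2\pi-\theta_v\},\qquad
D(P)=\max_{x\in P}d(x,V).
\]

\subsubsection*{Entropy}
For a smooth metric $g$ on a closed surface, $\htop(g)$ denotes the topological entropy of the unit speed geodesic flow. For a convex body $K\subset\R^k$ with $C^1$ boundary, the billiard map acts on the pairs $(x,u)$, where $x\in\partial K$ and $u$ is a unit vector pointing strictly into $K$. We let $\htop(K)$ be the supremum of its topological entropy over compact invariant sets.

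\subsection{Main results}

\begin{mainthm}\label{thm:surf}
Let $P$ be a convex polyhedral surface. Let $(S_n,g_n)$ be smooth closed Riemannian surfaces with a common lower bound on the Gaussian curvature, converging to $P$ in the Gromov--Hausdorff sense. Then
\[
\liminf_{n\to\infty}\htop(g_n)\ \ge\ \frac{\kappa(P)}{28\,D(P)}.
\]
\end{mainthm}

Hausdorff convergence of convex bodies in $\R^3$, with limit of non-empty interior, implies Gromov--Hausdorff convergence of their boundaries \cite[Chapter 10]{BBI}. So Theorem~\ref{thm:surf} applies to every convex smoothing of every convex polyhedron. It will follow from the finer Theorem~\ref{thm:shadow}, which bounds the entropy below by the growth rate of certain polygonal paths on $P$.

\begin{mainthm}\label{thm:bill}
Let $Q\subset\R^k$, $k\ge2$, be a convex polytope with non-empty interior and $N$ vertices. Every convex body $K$ with $C^1$ boundary that is sufficiently close to $Q$ in the Hausdorff distance satisfies
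\[
\htop(K)\ \ge\ \frac{\log(2N+1)}{4N+2}.
\]
\end{mainthm}

A lower curvature bound passes to Gromov--Hausdorff limits and excludes cone angles larger than $2\pi$. Theorem~\ref{thm:surf} therefore gives a classification.

\begin{maincor}
A polyhedral surface is a Gromov--Hausdorff limit of smooth closed surfaces with curvature uniformly bounded below and entropy tending to zero if and only if it is a flat torus or a flat Klein bottle.
\end{maincor}

The surface of the cube $[-1,1]^3$ has $\kappa=\pi/2$ and $D\le\sqrt2$. We obtain the following explicit examples.

\begin{maincor}
For all sufficiently large $m$, the geodesic flow on the surface $x^{2m}+y^{2m}+z^{2m}=1$ has entropy larger than $1/26$. For each $k\ge2$ and all sufficiently large $m$, the billiard in the body $x_1^{2m}+\dots+x_k^{2m}\le1$ has positive entropy.
\end{maincor}

\subsubsection*{Significance of the results}
The entropy in these theorems does not come from the regular orbits of the limit. Billiards in polygons and in convex polyhedra of $\R^3$ have zero entropy \cite{Katok,Bedaride}. On the regular tetrahedron, the geodesics that avoid the vertices lift to straight lines on a flat torus. Nevertheless, however the corners of the tetrahedron with unit edges are rounded convexly, the lower limit of the entropy is at least $\log2$; see Section~\ref{sec:statement}. The bounds do not deteriorate as the rounded region shrinks.

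\subsection{Strategy of the proof}

Consider a one-parameter family of geodesics on a fine smoothing of $P$ that sweeps across a vertex $v$. We know almost nothing about the metric near $v$. A rotation number argument shows that the family must still fan out over the whole angle between the left and the right straight continuations. This fan contains two directions that lead to vertices within a bounded distance. Each gives a subfamily sweeping across the next vertex, and the process repeats indefinitely.

For billiards we use a variational argument. A diameter of $Q$ and a suitable closed polygon with an odd number of sides can be concatenated in exponentially many ways. Each concatenation is a strict local maximum of length, with a uniform margin.

\subsection{Context}

Positive entropy is known to be generic among positively curved metrics on the sphere \cite{KW} and among smooth convex billiards \cite{Cheng,BDLGT}. Such statements do not exclude exceptional smoothings of zero entropy near a given polytope. Robustness of entropy near smooth metrics is studied in \cite{ADMM}. The closest work on singular limits is \cite{AM}. It allows non-convex smoothings, which we do not, while we treat every polytope and give explicit bounds.

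Several ideas used here have precedents. Demaine, Hesterberg and Ku \cite{DHK} follow a cone of directions from vertex to vertex in order to find closed quasigeodesics, and Lemma~\ref{lem:sector} is a version of their observation. Shadowing chains of collision orbits is a familiar source of chaos in celestial mechanics \cite{BM}, where the singularity has an explicit form. The last step in the proof of Theorem~\ref{thm:bill} is in the spirit of the anti-integrable limit \cite{AA}.

\subsection{Future directions}

We do not claim that our constants are sharp. The lower curvature bound enters only through Proposition~\ref{prop:limit}, and we expect that it can be removed.

\begin{conj}
If smooth metrics $g_n$ on a convex polyhedral surface $P$ have distance functions converging uniformly to that of $P$, then $\liminf_n\htop(g_n)>0$.
\end{conj}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} collects facts about limits of geodesics. In Section~\ref{sec:statement} we state the shadowing result and deduce Theorem~\ref{thm:surf}. The shadowing result is proved in Section~\ref{sec:proof}. Section~\ref{sec:billiards} treats billiards and is independent of the others.

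\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:proof}, $P$ and $(S_n,g_n)$ are as in Theorem~\ref{thm:surf}. All geodesics have unit speed.

\subsection{Paths on a polyhedral surface}

A path in $P\setminus V$ is \emph{straight} if it is a geodesic of the flat metric. A \emph{saddle connection} is a path $e:[0,\ell(e)]\to P$ with $e^{-1}(V)=\{0,\ell(e)\}$ that is straight in between. Only finitely many saddle connections have length below any given bound. A \emph{broken geodesic} is a unit speed path that meets $V$ at a discrete set of times and is straight at all other times.

\subsection{Limits of geodesics}

We use two results from Alexandrov geometry. Both concern compact Alexandrov spaces $X_n\to X$ of the same dimension with a common lower curvature bound.

\begin{itemize}
\item Perelman's stability theorem \cite{Kap}: for large $n$ there are homeomorphisms $X_n\to X$ whose distortion of distances tends to zero.
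\item A uniform limit of geodesics of the $X_n$ is a quasigeodesic of $X$. A quasigeodesic has unit speed, and every locally defined concave function is concave along it. See \cite{PP} and \cite[Section 5]{Pet}.
\end{itemize}

By the first result we may identify $S_n$ with $P$ so that the distance $d_n$ of $g_n$ converges uniformly to $d$. Unless indicated otherwise, distances are measured with $d$.

\begin{prop}\label{prop:limit}
\begin{enumerate}
\item[(a)] For every $T>0$ there are numbers $\omega_n\to0$ such that every $g_n$-geodesic $\gamma:[0,T]\to P$ is uniformly $\omega_n$-close to a broken geodesic. We call such a broken geodesic a \emph{shadow} of $\gamma$.
\item[(b)] For every $b>0$ there is $\sigma_0>0$ such that, for large $n$, every $g_n$-geodesic $\gamma$ with $d(\gamma(0),V)\ge b$ is injective on $[0,\sigma_0]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By the Arzel\`a--Ascoli argument, any sequence of $g_n$-geodesics has a uniformly convergent subsequence. It suffices to show that the limit $c$, a quasigeodesic, is a broken geodesic. Flat coordinates and their negatives are concave, so $c$ is straight outside $V$. Since $c$ has unit speed, it is not constant on any interval. An excursion between two visits to $V$ is a saddle connection, and so has length bounded below. Hence the visits to $V$ are discrete.

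(b) Choose $\sigma_0$ so that $B(x,10\sigma_0)$ is a Euclidean disk whenever $d(x,V)\ge b$. Suppose that the claim fails for a sequence $\gamma_n$. By (a), a subsequence converges on $[-2\sigma_0,2\sigma_0]$ to a straight segment $c$. Put $q=c(-2\sigma_0)$ and $f_n(t)=d_n(q,\gamma_n(t))$. Then $f_n(t)\to t+2\sigma_0$ uniformly on $[-\sigma_0,2\sigma_0]$. By Hessian comparison, $f_n''\le C$ on this interval in the sense of distributions, with $C$ independent of $n$. It follows that the one-sided derivatives of $f_n$ converge to $1$ uniformly on $[0,\sigma_0]$. Thus $f_n$ is strictly increasing there for large $n$, a contradiction.
\end{proof}

\section{The shadowing result and the proof of Theorem \ref{thm:surf}}\label{sec:statement}

\subsection{Admissible chains and the shadowing result}

Let the saddle connection $e$ end at $w$, and write $\theta=\theta_w$. Choose polar coordinates $(r,\varphi)$ near $w$, with $\varphi\in\R/\theta\Z$, in which $e$ arrives along $\varphi=0$.

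\begin{defn}
A direction at $w$ is \emph{admissible after $e$} if its polar angle has a representative $\beta$ with
\[
\theta-\pi<\beta<\pi\qquad\text{and}\qquad\beta\not\equiv\pm\pi\pmod\theta .
\]
A saddle connection leaving $w$ in such a direction is a \emph{successor} of $e$. A \emph{chain} is a sequence $(e_1,\dots,e_m)$ in which each term is a successor of the previous one. Its length is $\sum_j\ell(e_j)$.
\end{defn}

The definition does not depend on the orientation chosen near $w$. For a finite set $\E$ of saddle connections, let $N_\E(T)$ be the number of chains of length at most $T$ with all terms in $\E$. Put
\[
h(\E)=\limsup_{T\to\infty}\frac1T\log N_\E(T).
\]

\begin{thm}\label{thm:shadow}
For every non-empty finite set $\E$ of saddle connections,
\[
\liminf_{n\to\infty}\htop(g_n)\ge h(\E).
\]
\end{thm}

For example, on the regular tetrahedron with unit edges each oriented edge has two other edges as successors. This gives the bound $\log2$ mentioned in the introduction.

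\subsection{Counting chains}

Write $D=D(P)$ and $\kappa=\kappa(P)$.

\begin{lem}\label{lem:sector}
Every open arc of directions at a vertex, of length $\alpha<\pi$, contains the initial direction of a saddle connection of length at most $2\pi D/\alpha$.
\end{lem}

\begin{proof}
Suppose not. Following straight rays then defines a local isometry $F$ into $P\setminus V$ from the open planar sector of angle $\alpha$ and radius $2\pi D/\alpha$. Since
\[
\frac{D}{\sin(\alpha/2)}+D\le\frac{\pi D}{\alpha}+D<\frac{2\pi D}{\alpha},
\]
the sector contains a closed disk of radius $D$, with center $x$ say. A shortest path from $F(x)$ to $V$ has length at most $D$ and is straight until its endpoint. It is therefore the image under $F$ of a radial segment of this disk. Its endpoint then lies in $P\setminus V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Let $e$ end at a vertex of angle $\theta$. If $\theta\ge\pi$, the directions admissible after $e$ form an open arc of length $2\pi-\theta$. If $\theta<\pi$, all but at most two directions are admissible. In either case the admissible directions contain two disjoint open arcs of length $\kappa/3$.

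Let $\E$ be the set of saddle connections of length at most $L=6\pi D/\kappa$. By Lemma~\ref{lem:sector}, $\E$ is non-empty and each of its elements has at least two successors in $\E$. Hence $N_\E(mL)\ge2^{m-1}$, and
\[
h(\E)\ge\frac{\log2}{L}>\frac{\kappa}{28D}.
\]
Now apply Theorem~\ref{thm:shadow}.
\end{proof}

\section{Proof of the shadowing result (Theorem \ref{thm:shadow})}\label{sec:proof}

Fix $\E$, and let $\ell_{\min}$ and $\ell_{\max}$ be the extreme lengths of its elements. We choose constants $\rho,\varepsilon,\delta,a,b,\sigma$ in this order, all independent of $n$. The symbol $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, uniformly in all geodesics under consideration.

\subsection{Choice of constants}

Choose $\rho<\ell_{\min}/20$ so that the balls $B(v,10\rho)$, $v\in V$, are disjoint and are balls about the apex of a Euclidean cone. Choose $\varepsilon\in(0,1/10)$ so that, for every $e\in\E$ and every successor of $e$ in $\E$, the representative $\beta$ can be taken with
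\begin{equation}\label{eq:margin}
\theta-\pi+10\varepsilon<\beta<\pi-10\varepsilon,\qquad
\operatorname{dist}_{\R/\theta\Z}(\beta,\pm\pi)>10\varepsilon .
\end{equation}

For $e\in\E$ with length $\ell$ and endpoint $w$, use the polar coordinates of Section~\ref{sec:statement} and put
\[
t_\pm=\ell\pm2\rho,\qquad J=[\ell-3\rho,\ell+3\rho],\qquad z=r\,e^{2\pi i\varphi/\theta}.
\]
The function $z$ is a homeomorphism of $B(w,10\rho)$ onto a disk in $\mathbb C$. Away from $w$ it is a diffeomorphism.

Let $c$ be a broken geodesic with $d(c(t),e(t))\le2\delta$ for $t\in[0,\ell]$. As $\delta\to0$, the restriction of $c$ to $[\ell-3\rho,\ell-\rho]$ converges to that of $e$ in $C^1$, because both are straight. So for small $\delta$, either $c$ runs radially into $w$ and leaves it radially, or it is a straight line passing very close to $w$. Along such a line the polar angle changes by almost $\pm\pi$. We fix $\delta<\rho/10$ so small that every such $c$ has the following properties.

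\begin{itemize}
\item[(M1)] $c(J)\subset B(w,4\rho)$, and $c|_J$ meets $w$ at most once.
\item[(M2)] At time $t_-$, the argument of $z\circ c$ is within $\varepsilon$ of $0$, and that of $(z\circ c)'$ is within $\varepsilon$ of $\pi$. At time $t_+$, the vectors $z\circ c$ and $(z\circ c)'$ make an angle less than $\varepsilon$.
\item[(M3)] If $c|_J$ misses $w$, then $\varphi\circ c$ has non-vanishing derivative on $J$. Its lift that is near $0$ at $t_-$ is within $\varepsilon$ of $\pi$ or of $-\pi$ at $t_+$. We call $c$ \emph{positive} or \emph{negative} accordingly.
\end{itemize}

We also require that distinct $e,e'\in\E$ with the same initial vertex satisfy
\begin{equation}\label{eq:sep}
d(e(\rho),e'(\rho))>8\delta .
\end{equation}
Note that $\delta$ may be taken arbitrarily small.

Next consider the straight rays that leave $e(0)$ at time $0$, or $e(\delta/4)$ at time $\delta/4$, at an angle $\psi$ with $e$. Choose $a\in(0,\varepsilon)$ so small that, for all $e\in\E$:

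\begin{itemize}
\item for $|\psi|\le2a$, these rays meet no vertex after their start and before time $\ell$, and they stay $\delta/2$-close to $e$ up to time $\ell$;
\item for $\psi=a$ and $\psi=-a$, they meet no vertex after their start up to time $\ell+3\rho$, and they pass $w$ on opposite sides.
\end{itemize}

Choose $b\in(0,\rho)$ so that the finitely many rays with $\psi=\pm a$ stay at distance at least $2b$ from $w$ during $J$.

Finally choose $\sigma<\rho$ smaller than the number $\sigma_0$ that Proposition~\ref{prop:limit}(b) gives for $b$. We also take it so small that, for every $c$ as above,
\begin{equation}\label{eq:secant}
z(c(t+\sigma))-z(c(t))\ \text{ makes an angle less than $\varepsilon$ with }\ (z\circ c)'(t)
\end{equation}
whenever $t\in[t_-,t_+]$ and $d(c(t),w)\ge b/2$. This is possible because $z\circ c$ has uniform $C^2$ bounds, and speed bounded below, at a definite distance from $w$. The secants in \eqref{eq:secant} then have length bounded below as well.

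Shadows will always be taken on $[0,2\ell_{\max}+4\rho]$.

\subsection{Sweeping families}

\begin{defn}
An \emph{$e$-family} for $g_n$ is a continuous family $(\gamma_s)_{s\in[0,1]}$ of complete $g_n$-geodesics such that:
\begin{itemize}
\item[(F1)] $d(\gamma_s(t),e(t))\le\delta$ for all $s$ and all $t\in[0,\ell]$;
\item[(F2)] $\gamma_0$ and $\gamma_1$ stay in $B(w,10\rho)\setminus B(w,b)$ during $J$. The increment of $\varphi$ over $[t_-,t_+]$ is positive along $\gamma_0$ and negative along $\gamma_1$.
\end{itemize}
\end{defn}

For large $n$, the shadows of all members of an $e$-family satisfy (M1)--(M3). The shadows of $\gamma_0$ and $\gamma_1$ stay at distance at least $b/2$ from $w$ during $J$, and are respectively positive and negative.

\begin{lem}\label{lem:start}
For large $n$, an $e$-family exists for every $e\in\E$.
\end{lem}

\begin{proof}
Let $p=e(\delta/4)$. For a $g_n$-unit vector $\xi$ at $p$, let $\gamma_\xi$ be the geodesic with velocity $\xi$ at time $\delta/4$. By Proposition~\ref{prop:limit}(b) there is $\sigma_1>0$, independent of $n$, such that the loops $\xi\mapsto\gamma_\xi(\delta/4+t)$, $0<t\le\sigma_1$, avoid $p$ and lie in a fixed Euclidean disk about $p$. For very small $t$ such a loop is a geodesic circle about $p$. So all of them have winding number $\pm1$.

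Let $\psi(\xi)$ be the polar angle about $p$ of $\gamma_\xi(\delta/4+\sigma_1)$, measured from $e$. The map $\psi$ has degree $\pm1$. Hence there is an arc of vectors $\xi$ on which $\psi$ runs from $-a$ to $a$ while staying in $[-a,a]$.

By Proposition~\ref{prop:limit}(a), the corresponding geodesics are $o(1)$-close on $[\delta/4,\ell]$ to rays from $p$ with $|\psi|\le a$. The two extreme ones are $o(1)$-close to the rays with $\psi=\pm a$ up to time $\ell+3\rho$. For $t\in[0,\delta/4]$, both $\gamma_\xi(t)$ and $e(t)$ are within $\delta/4+o(1)$ of $p$. This gives (F1), and also (F2) for one of the two orientations of the arc.
\end{proof}

\subsection{Scattering at a vertex}

The following lemma is the core of the proof.

\begin{lem}\label{lem:scatter}
For large $n$ and every $e$-family, the map $s\mapsto\varphi(\gamma_s(t_+))$ has a continuous lift $\Phi:[0,1]\to\R$ with
\[
|\Phi(0)-\pi|<2\varepsilon,\qquad|\Phi(1)-(\theta-\pi)|<2\varepsilon .
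\]
\end{lem}

\begin{proof}
\emph{Step 1: A rotation number.}
Put $z_s=z\circ\gamma_s$ on $J$. Whenever $z_s(t')\ne z_s(t)$, define
\[
A_s(t,t')=\arg\big(z_s(t')-z_s(t)\big)\in\R/2\pi\Z .
\]
Let $\iota\in(0,\sigma)$ be smaller than the injectivity radius of $g_n$. Let $\Gamma$ be the polygonal path in the $(t,t')$-plane with successive corners
\[
(t_-,t_-+\sigma),\quad(t_-,t_-+\iota),\quad(t_+,t_++\iota),\quad(t_+,t_++\sigma).
\]
For every $s$, the function $A_s$ is defined along $\Gamma$. On the middle side this follows from the choice of $\iota$. On the other two sides it follows from Proposition~\ref{prop:limit}(b), since $\gamma_s(t_\pm)$ is at distance at least $\rho$ from $V$. Moreover, $A_s$ is jointly continuous in $s$ and the point of $\Gamma$.

Wherever \eqref{eq:secant} applies, the $\sigma$-secant of $z_s$ makes an angle less than $2\varepsilon$ with the velocity of the shadow, for large $n$. By (M2), $A_s$ is thus within $3\varepsilon$ of $\pi$ at the start of $\Gamma$. Lift $A_s$ continuously along $\Gamma$, starting from the representative near $\pi$, and let $R(s)\in\R$ be the final value. The function $R$ is continuous.

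By (M2) again, $R(s)$ is within $4\varepsilon$ of a representative $\Theta(s)$ of $\arg z_s(t_+)$. This representative is unique, and hence continuous in $s$. Therefore $\Phi=\theta\Theta/2\pi$ is a continuous lift of $\varphi(\gamma_s(t_+))$.

\emph{Step 2: The values at the ends.}
Let $s\in\{0,1\}$, and let $c$ be a shadow of $\gamma_s$. By (F2) and Proposition~\ref{prop:limit}(b), $A_s$ is defined on the whole strip $t\in[t_-,t_+]$, $0<t'-t\le\sigma$. So $R(s)$ can be computed along the line $t'=t+\sigma$ instead of $\Gamma$. It is therefore within $2\varepsilon$ of the value at $t_+$ of the continuous argument of $(z\circ c)'$ that starts near $\pi$.

Write this argument as $2\pi\varphi_c(t)/\theta+\chi(t)$, where $\varphi_c$ is the lift in (M3). Then $\chi(t)$ is the angle from the outward radial direction to the velocity, and $\chi(t_-)$ is near $\pi$.

If $s=0$, then $\varphi_c'>0$, so $\chi$ stays in $(0,\pi)$. By (M2), $\chi(t_+)<\varepsilon$. Hence $\Theta(0)=2\pi\varphi_c(t_+)/\theta+o(1)$, that is,
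\[
\Phi(0)=\varphi_c(t_+)+o(1).
\]
If $s=1$, then $\varphi_c'<0$, so $\chi$ stays in $(\pi,2\pi)$ and $\chi(t_+)>2\pi-\varepsilon$. Hence
\[
\Phi(1)=\varphi_c(t_+)+\theta+o(1).
\]
The lemma now follows from (M3).
\end{proof}

Working with the real lift $\Phi$ is essential. When $\theta$ divides $2\pi$, as on the regular tetrahedron, the left and right continuations of $e$ coincide on $P$. The family is nevertheless forced to wind between them.

\begin{prop}\label{prop:step}
For large $n$ the following holds. Let $e'\in\E$ be a successor of $e\in\E$, and let $(\gamma_s)$ be an $e$-family. Then there are an interval $I\subset[0,1]$ and a continuous function $\tau:I\to[\ell-2\delta,\ell+2\delta]$ such that the geodesics $\gamma_s(\tau(s)+\cdot\,)$, $s\in I$, form an $e'$-family after reparametrizing $I$.
\end{prop}

\begin{proof}
Let $\beta$ be the angle of $e'$ as in \eqref{eq:margin}. By Lemma~\ref{lem:scatter} and $a<\varepsilon$, there is an interval $I$ on which $\Phi$ takes values in $[\beta-a,\beta+a]$, with the two extreme values attained at the ends of $I$.

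Let $s\in I$, and let $c$ be a shadow of $\gamma_s$. The angle $\varphi(c(t_+))$ is within $a+o(1)$ of $\beta$. By \eqref{eq:margin} it is not within $\varepsilon$ of $\pm\pi$. So, by (M3), $c$ meets $w$ at some time $t_c\in J$. Since $c|_J$ is radial on both sides of $t_c$, condition (F1) at $t=\ell$ gives $|t_c-\ell|\le\delta+\omega_n$. Define
\[
\tau(s)=t_+-d(w,\gamma_s(t_+)).
\]
This function is continuous, and $|\tau(s)-t_c|\le\omega_n$. In particular $|\tau(s)-\ell|\le2\delta$ for large $n$.

After time $t_c$, the path $c$ follows the ray from $w$ at an angle $\psi=\Phi(s)-\beta+o(1)$ with $e'$. As $|\psi|\le2a$, it does so for time at least $\ell(e')$. Thus $\gamma_s(\tau(s)+\cdot\,)$ is $2\omega_n$-close to this ray on $[0,\ell(e')]$, which gives (F1) for $e'$. At the two ends of $I$ we have $\psi=\pm a+o(1)$, and the closeness persists up to time $\ell(e')+3\rho$. The choices of $a$ and $b$ give (F2) for one of the two orientations of $I$.
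\end{proof}

The constants $\delta$ and $b$ are the same for the new family as for the old one. So Proposition~\ref{prop:step} can be iterated any number of times for one fixed $n$.

\subsection{Conclusions}

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
Fix a large $n$, and let $(e_1,\dots,e_m)$ be a chain in $\E$, with $\ell_j=\ell(e_j)$. Start with the family of Lemma~\ref{lem:start}, apply Proposition~\ref{prop:step} $m-1$ times, and pick a member of the last family. We obtain a $g_n$-geodesic $\gamma$ and times $0=t_0<\dots<t_{m-1}$ with
\begin{equation}\label{eq:follow}
|t_j-t_{j-1}-\ell_j|\le2\delta,\qquad
d\big(\gamma(t_{j-1}+t),e_j(t)\big)\le\delta\quad(0\le t\le\ell_j).
\end{equation}
If the chain has length at most $T$, all times involved are at most $T'=(1+2\delta/\ell_{\min})T$.

Consider two chains of length at most $T$ with the same first term and the same number of terms. Let $\gamma,\gamma'$ be the associated geodesics, with times $t_j,t_j'$. We claim that the chains are equal if
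\[
d(\gamma(t),\gamma'(t))\le\delta\quad\text{for all }t\in[0,T'].
\]

We argue by induction on $j<m$. Suppose that the first $j$ terms agree and that $|t_{j-1}-t'_{j-1}|\le5\delta$. Let $w$ be the endpoint of $e_j$. By symmetry assume $t_j\le t_j'$, and put $u=t_j-t'_{j-1}$. Then $|u-\ell_j|\le7\delta<\rho$. If $u\le\ell_j$, then \eqref{eq:follow} gives
\[
\ell_j-u=d(e_j(u),w)\le d(e_j(u),\gamma'(t_j))+d(\gamma'(t_j),\gamma(t_j))+d(\gamma(t_j),w)\le3\delta .
\]
So $u\ge\ell_j-3\delta$ in all cases, and
\[
t_j'-t_j=(t_j'-t'_{j-1})-u\le5\delta .
\]
At time $t_j+\rho$, the geodesic $\gamma$ is within $\delta$ of $e_{j+1}(\rho)$, and $\gamma'$ is within $6\delta$ of $e'_{j+1}(\rho)$. These two points are thus at distance at most $8\delta$, and \eqref{eq:sep} gives $e_{j+1}=e'_{j+1}$. This proves the claim.

Among the chains of length at most $T$, at least $N_\E(T)\,\ell_{\min}/(|\E|\,T)$ have the same first term and the same number of terms. By the claim, any two of their geodesics are more than $\delta$ apart at some time in $[0,T']$. The projection from the unit tangent bundle of $g_n$ to $(P,d)$ is uniformly continuous. So the initial vectors form a $(T',\delta')$-separated set for some $\delta'>0$ independent of $T$. Therefore
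\[
\htop(g_n)\ge\frac{h(\E)}{1+2\delta/\ell_{\min}}
\]
for all large $n$. Since $\delta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Billiards}\label{sec:billiards}

In this section we prove Theorem~\ref{thm:bill}. Let $\mathcal V$ be the vertex set of $Q$. For $p,q\in\R^k$ put
\[
f_{p,q}(x)=|x-p|+|x-q| .
\]
A triple $(p,v,q)$ of vertices is \emph{maximal} if $v$ maximizes $f_{p,q}$ over $Q$. As $f_{p,q}$ is convex, it suffices to check this over $\mathcal V$.

\begin{lem}\label{lem:strict}
There is $c>0$ such that every maximal triple $(p,v,q)$ satisfies $v\neq p,q$ and
\[
\langle\nabla f_{p,q}(v),x-v\rangle\le-c\,|x-v|\qquad\text{for all }x\in Q .
\]
\end{lem}

\begin{proof}
Since $Q$ is not contained in the segment $[p,q]$, we have $f_{p,q}(v)>|p-q|$. So $v\ne p,q$, and the level set of $f_{p,q}$ through $v$ is an ellipsoid, which contains no segment. Suppose that $\langle\nabla f_{p,q}(v),x-v\rangle\ge0$ for some $x\in Q\setminus\{v\}$. By convexity and maximality, $f_{p,q}$ would be constant on $[v,x]$, which is impossible. Hence $\nabla f_{p,q}(v)$ has negative inner product with every non-zero vector of the tangent cone of $Q$ at $v$. This cone is closed and there are finitely many triples, so the lemma follows.
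\end{proof}

\begin{lem}\label{lem:persist}
There is $r>0$, less than a third of the least distance between two vertices, with the following property. Let $K$ be a convex body with $C^1$ boundary that is sufficiently close to $Q$. Let $(v_i)_{i\in\Z}$ be any periodic sequence of vertices all of whose consecutive triples are maximal. Then $K$ has a periodic billiard orbit $(x_i,u_i)$ with $|x_i-v_i|<r$ and $\langle u_i,\nu(x_i)\rangle\le-c/4$, where $\nu$ is the outer unit normal.
\end{lem}

\begin{proof}
Choose $r$ so small that, for every maximal triple $(p,v,q)$,
\begin{equation}\label{eq:grad}
|\nabla f_{p',q'}(y)-\nabla f_{p,q}(v)|\le c/4
\end{equation}
whenever $p',y,q'$ are within $r$ of $p,v,q$ respectively. Let $\eta<r$ be the Hausdorff distance from $K$ to $Q$, and pick $v'\in K$ with $|v'-v|\le\eta$. Let $x\in K$ satisfy $|x-v|=r$. Lemma~\ref{lem:strict}, the estimate \eqref{eq:grad} and the bound $|\nabla f_{p,q}|\le2$ give
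\[
f_{p',q'}(x)-f_{p',q'}(v')\le-c(r-\eta)+4\eta+\tfrac c4(r+\eta).
\]
This is negative if $\eta$ is small enough, depending only on $c$ and $r$.

Now maximize $\sum_i|x_{i+1}-x_i|$, summed over one period, among the periodic sequences with $x_i\in K$ and $|x_i-v_i|\le r$. By the last inequality, a maximizer has $|x_i-v_i|<r$ for all $i$. So $x_i$ is a local maximum on $K$ of $f_{x_{i-1},x_{i+1}}$.

Put $u_i=(x_{i+1}-x_i)/|x_{i+1}-x_i|$. The gradient of this function at $x_i$ is $u_{i-1}-u_i$. By Lemma~\ref{lem:strict} and \eqref{eq:grad}, its norm is at least $3c/4$. Hence $x_i\in\partial K$ and
\[
u_{i-1}-u_i=\lambda_i\,\nu(x_i),\qquad\lambda_i\ge3c/4 .
\]
This is the reflection law. It also gives $\langle u_i,\nu(x_i)\rangle=-\lambda_i/2\le-c/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bill}]
\emph{Two blocks.} Let $a,b\in\mathcal V$ realize the diameter $\Delta$ of $Q$. Give a step from $v$ to $v'$ in $\mathcal V$ the cost $\Delta-|v-v'|\ge0$, where $v'=v$ is allowed. Among the walks
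\[
a=w_0,w_1,\dots,w_m=a\qquad\text{with $m$ odd},
\]
choose one of least total cost, and among these one with the least $m$. Such a walk exists, because removing a closed subwalk with an even number of steps does not increase the cost. The pairs $(w_i,i\bmod2)$ are then distinct, so $m\le2N-1$. Moreover $w_i\ne a$ for $0<i<m$. Otherwise one of the two subwalks from $a$ to $a$ would be odd, shorter, and no more costly.

The following triples are maximal.
\begin{itemize}
\item $(a,b,a)$ and $(b,a,b)$, because $|a-b|=\Delta$.
\item $(w_{i-1},w_i,w_{i+1})$ for $0<i<m$. Otherwise replacing $w_i$ by another vertex would lower the cost.
\item $(b,a,w_1)$. Otherwise some vertex $x$ satisfies $|x-b|+|x-w_1|>\Delta+|a-w_1|$, and the odd walk $a,b,x,w_1,\dots,w_m$ has smaller cost.
\item $(w_{m-1},a,b)$, by the same argument with the walk reversed.
\end{itemize}
Consider the two words
\[
X=a\,b,\qquad Y=w_0\,w_1\cdots w_{m-1}\,a\,b,
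\]
of lengths $2$ and $m+2$. In any periodic concatenation of $X$ and $Y$, all consecutive triples are maximal.

\emph{Counting.} A finite concatenation determines its blocks, since the gaps between successive letters $a$ have length $2$ or the odd length $m$. The number of concatenations of total length $j$ thus has exponential growth rate $h$, where
\[
e^{-2h}+e^{-(m+2)h}=1 .
\]
Apply Lemma~\ref{lem:persist} to their periodic repetitions. The resulting orbits are uniformly transverse to $\partial K$, so the closure of their union is a compact invariant set of the billiard map. Different words of length $j$ give orbits that are more than $r$ apart at one of the first $j$ bounces. Hence $\htop(K)\ge h$.

Finally, put $M=2N+1\ge m+2$. Then
\[
e^{-Mh}\le e^{-(m+2)h}=1-e^{-2h}\le2h .
\]
If $h<\log M/(2M)$, this would give $M^{-1/2}<\log M/M$, which is false. So $h\ge\log M/(2M)$, as claimed.
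\end{proof}

\end{document}
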